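# Dominance of the Four-Sphere in Topological Lattice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum over four-dimensional complexes generated by Ooguri's field theory on a finite group or a compact connected Lie group $G$. Let $N$ be the regularized value of $\delta(1)$. We prove that every connected oriented complex with $V$ four-simplexes has weight at most $N^{3V/2+3}$, and that only the melonic triangulations of $S^4$ reach this order. Apart from one explicit family of singular complexes, all others are suppressed by at least $N^{-2}$. The oriented model therefore has a large $N$ limit dominated by the four-sphere, with no colors and no traceless condition on the field. For finite $G$ we compute the free energy up to terms of order $N$. With a real field, non-orientable complexes overwhelm the spheres unless the one-point function is subtracted. Our bound also applies to the Hermitian tensor model of rank four and, on manifolds, to the $q$-deformed weights.

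&nbsp;

In 1992 Ooguri [1] extended Boulatov's model [2] to a field theory whose Feynman graphs are gluings of 4-simplexes. He showed that a triangulated manifold $C$ with $N_k$ $k$-simplexes receives the weight
$$Z_C=\delta(1)^{N_1-N_0}\chi_G(C),$$
where $\chi_G$ is a piecewise linear invariant. He also suggested that, for a suitable group $G$, the sum over complexes might be dominated by $S^4$. The formula does not decide this. Its first factor depends on the triangulation, its second is only formal for a Lie group, and the sum contains many complexes which are not manifolds [3].

The dominance of spheres was later established in a modified theory. Gurau's colored model [4] has five different fields, and allows only those gluings which respect a labelling of the vertices of the simplexes. Gurau and Rivasseau [5] proved that its leading graphs are spheres. These were identified as the melonic graphs in [6], and the estimates were refined in [7]. For a single tensor with permutation symmetry and no gauge group, a melonic limit has been obtained in ranks three and five by projecting onto an irreducible representation of the orthogonal group [8]. In rank three it is known to fail if the traces are kept. None of these results covers the model of [1], in which a simplex may be glued to itself and tetrahedra are identified through permutations.

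In this paper we answer Ooguri's question for the unrestricted sum over oriented complexes. The four-sphere dominates at every order of perturbation theory, for any sequence of finite groups of growing order and for any compact connected Lie group with a heat kernel cutoff. We also find the optimal suppression of the remaining complexes. The colored graphs are among those we estimate, so their bound is included as a special case.

The dimension matters here. In three dimensions, the join of two circles with $1$ and $V$ edges has weight $N^V$, far above the melonic $N^{V/2+2}$. In four dimensions we shall see that the only obstruction comes from a simplex glued to itself twice, and that orientability removes it.

Several ingredients of the proof have been used before. Eliminating $\delta$-functions one at a time is standard, and amounts to choosing a discrete Morse matching [9]. Magnen, Noui, Rivasseau and Smerlak [10] used orderings of the vertices to bound Boulatov graphs without generalized tadpoles. Spreer and Tobin [11] bounded the number of vertices of a triangulation under a condition on its dual graph. Boundary graphs, and the special role of melons and double tadpoles, appear in [8]. Our contribution is an induction which controls arbitrarily nested tadpoles graph by graph, without cancellations.

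We begin with the field $\phi(g_1,g_2,g_3,g_4)$, $g_i\in G$. It is invariant under $g_i\to g_iU$ and under even permutations of its arguments. In [1] it is real. Following De Pietri and Petronio [12], we take it to be Hermitian, so that an odd permutation turns $\phi$ into $\bar\phi$. This is the choice which produces the sum over oriented complexes stated in [1], and we return to the real field later. The action is
$$
\begin{aligned}
S=\frac12\int|\phi|^2+\frac{\lambda}{5!}\int\prod_{i=1}^{10}dg_i\;&\phi(g_1,g_2,g_3,g_4)\,\phi(g_4,g_5,g_6,g_7)\,\phi(g_7,g_3,g_8,g_9)\\
&\times\phi(g_9,g_6,g_2,g_{10})\,\phi(g_{10},g_8,g_5,g_1),
\end{aligned}
$$
with the normalized Haar measure, and the propagator is
$$
\langle\phi(g)\phi(g')\rangle=\frac1{12}\sum_{\sigma\in S_4,\ \rm odd}\int dU\prod_{i=1}^4\delta\big(g_iUg'^{-1}_{\sigma(i)}\big).
$$
For a Lie group, $\delta$ stands for the heat kernel at a small time $\tau$. We put $N=\delta(1)$. Thus $N=|G|$ for a finite group, and $N$ grows like $\tau^{-\dim G/2}$ for a Lie group.

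A vertex of a Feynman graph represents a 4-simplex. It has five half-edges, labelled $1,\dots,5$, and each pair $ij$ of them is joined by a *corner*. An edge from half-edge $i$ to half-edge $i'$ carries a permutation $\sigma\in S_5$ with $\sigma(i)=i'$, and connects the corner $ij$ to the corner $\sigma(i)\sigma(j)$. The closed strands formed by the corners are the *faces*, and they correspond to the triangles of the complex. We write $V$ and $F$ for the numbers of vertices and faces.

The interaction is invariant under even relabellings, and the propagator allows exactly the odd $\sigma$ [12]. We call a graph *orientable* if its labels can be chosen so that every $\sigma$ is odd. Loops and multiple edges are allowed, and the complex need not be a manifold.

As a formal power series, the free energy is
$$
\log Z=\sum_C\frac{z^{V/2}}{|{\rm Aut}\,C|}\,N^{-3V/2}Z_C,\qquad z=\frac{\lambda^2N^3}{4\cdot12^5}.\tag{1}
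$$
The sum is over connected oriented complexes, automorphisms preserve the orientation, and
$$
Z_C=\int\prod_{\rm edges}dU_e\prod_{\rm faces}\delta_f(H_f).\tag{2}
$$
Here $H_f$ is the holonomy around $f$, and $\delta_f$ is the convolution of one copy of $\delta$ for each corner of $f$. Our general upper bounds use only
$$
0\le\delta_f\le N,\qquad\int dg\,\delta_f(g)=1.\tag{3}
$$

Setting $U_e=1$ on a spanning tree leaves $3V/2+1$ variables. Let $\pi$ be the fundamental group of the graph with its faces attached. For a finite group we obtain
$$
Z_C=N^{F-3V/2-1}\,|{\rm Hom}(\pi,G)|.\tag{4}
$$
For a Lie group, restrict each remaining variable to a ball of radius $\sqrt\tau$ around $1$. Every $\delta_f$ is then of order $N$, and each ball has volume of order $1/N$. Hence in both cases
$$
Z_C\ge c\,N^{F-3V/2-1},\tag{5}
$$
with $c>0$ independent of $N$.

A *melon* consists of two vertices joined by four edges, any two of which bound a face of length two. We may label it so that these are the edges $1,\dots,4$ and all carry the identity. The four strands entering through one half-edge 5 leave through the other, so a melon can be inserted into any edge. The insertion adds two vertices and six faces, and does not change $\pi$.

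Joining the two free half-edges of a melon by $\sigma\in S_4$ gives a graph $\Theta_\sigma$, which is orientable when $\sigma$ is even. Repeated insertions produce two families.

- The *melonic* graphs come from $\Theta_{\rm id}$. They have $F=3V+4$ and triangulate $S^4$ [5,6].
- The *twisted* graphs come from $\Theta_{(12)(34)}$. They have $F=3V+2$ and $\pi=\mathbb Z_2$. Their complexes are singular, having a 1-simplex glued to itself in reverse.

Our main result is that *every connected oriented complex satisfies*
$$
N^{-3V/2}Z_C\le
\begin{cases}
N^3&\text{if $C$ is melonic,}\\
N^2&\text{if $C$ is twisted,}\\
N&\text{otherwise.}
\end{cases}\tag{6}
$$
None of the exponents can be lowered. By (4) and (5), the first is attained by every melonic graph, the second by every twisted graph when $G=\mathbb Z_2^n$, and the third by $\Theta_{(123)}$.

To prove (6) we turn it into a combinatorial statement. From now on graphs are connected, and they may have $n$ unpaired half-edges, called *legs*. The open strands are called *arcs*. The boundary $\partial\Gamma$ of a graph $\Gamma$ is the 4-regular multigraph whose nodes are the legs and whose edges are the arcs.

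Call a set of faces *free* if it can be listed as $f_1,\dots,f_r$ so that each $f_k$ passes exactly once through some edge $e_k$ which $f_1,\dots,f_{k-1}$ avoid. Let $D(\Gamma)$ be the least number of faces that must be discarded to leave a free set. In (2), bound the discarded factors by $N$ and integrate over $U_{e_r},\dots,U_{e_1}$ in this order. Each integral gives $1$ by (3), and therefore
$$
Z_C\le N^{D(C)}.\tag{7}
$$
It is convenient to use
$$
x(\Gamma)=2D(\Gamma)-3V(\Gamma).
$$
Since $5V-n$ is even, $x\equiv n\pmod 2$. We have to show that $x\le6$, $4$ and $2$ in the three cases of (6).

Suppose that we join two legs of a graph. This creates $p\le4$ faces, which pass through the new edge at most four times in all. Then $D$ grows by at most $p$. It grows by at most $p-1$ if one of the new faces passes through the edge just once, since that face can be listed last. In particular,
$$
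D\text{ grows by at most 2 if some face passes through the new edge more than once.}\tag{8}
$$
A melon has $D\le3$, because its faces $12$, $13$, $14$ are free. It follows that $x\le6$, $4$ and $2$ for $\Theta_{\rm id}$, $\Theta_{(12)(34)}$ and $\Theta_{(123)}$ respectively.

If a closed graph with $V>2$ contains a melon, we can replace the melon by an edge. This preserves orientability, as the new edge carries a product of three odd permutations. A free list for the smaller graph, preceded by the faces $12,13,14$ of the melon, is a free list for the larger one. So the replacement cannot decrease $x$. Repeating it, we reach either some $\Theta_\sigma$ with $\sigma$ even or a graph without melons. It remains to prove $x\le2$ for closed orientable graphs without melons.

The rest of the argument uses orientability only through the following fact:
$$
\text{an orientable graph made of one vertex and two loops has }D\le1.\tag{9}
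$$
Let the loops join half-edge 1 to 2 by $\sigma$, and 3 to 4 by $\rho$. Call the corners $13,14,23,24$ mixed. A face with no mixed corner consists of the corner $12$ alone or the corner $34$ alone, and such faces form a free set. Every other face contains an even number of mixed corners. So (9) holds unless there are two mixed faces, each with two mixed corners.

Suppose that there are. If the corner $12$ is not a face by itself, choose a mixed face which avoids that corner. It passes once through the first loop, so it can be listed after the face $34$, if that exists. Only the other mixed face is discarded. The same reasoning applies if $34$ is not a face.

In the remaining case $\sigma$ exchanges 1 and 2. It also preserves $\{3,4\}$, since all mixed corners lie on faces. Being odd, it equals $(12)$, and similarly $\rho=(34)$. But then $13,23,24,14$ form a single face, a contradiction. This proves (9).

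Call a graph *reduced* if it has no melon and each vertex with two loops, taken by itself, has $D\le1$. Subgraphs of reduced graphs are reduced. Our goal is now
$$
x(\Gamma)\le2\quad\text{for every closed reduced graph.}\tag{10}
$$

The basic estimate compares a graph with its pieces. Partition the vertices of $\Gamma$ into connected induced subgraphs $P_1,\dots,P_s$. A leg of $P_k$ is *lower* if it is joined to an earlier piece and *upper* if it is joined to a later one. Let $L_k^-\subset\partial P_k$ consist of the arcs which lie on faces contained in $P_1\cup\dots\cup P_k$. These arcs end on lower legs. Let $m_k^-$ be the least number of such faces whose removal turns $L_k^-$ into a forest. It is at most the cycle rank of $L_k^-$. Then
$$
D(\Gamma)\le\sum_k\big(D(P_k)+m_k^-\big).\tag{11}
$$

To see this, build a free list one piece at a time. At step $k$, first append a largest free list of $P_k$. The earlier faces avoid its edges. Among the other new faces discard $m_k^-$, so that the arcs of the rest form a forest in $\partial P_k$. A leaf of this forest is a leg whose edge is passed exactly once by all the remaining new faces together, and never by a face already listed. Set aside the face through that edge, and repeat with the smaller forest. Appending these faces in the reverse order proves (11).

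Reversing the order of the pieces defines $L_k^+$ and $m_k^+$. Adding the two inequalities gives
$$
x(\Gamma)\le\sum_kc_k,\qquad c_k=x(P_k)+m_k^-+m_k^+.\tag{12}
$$
We call $c_k$ the *cost* of $P_k$.

The pieces will mostly be *stars*, by which we mean graphs whose $n\ge1$ legs all belong to one vertex. A star with five legs is a single *bare* vertex, and the other stars are *dressed*. The boundary of a star contains the complete graph $K_n$, formed by the corners between its legs. Any $j$ legs therefore span a connected subgraph of the boundary, with degrees at most $4-(n-j)$. Its cycle rank is at most
$$
\beta(n,j)=\big\lfloor j(4-n+j)/2\big\rfloor-j+1.
$$

We shall prove by induction on $V$ that reduced graphs satisfy
$$
x\le\xi_n\ \text{ for a star with $n$ legs},\qquad x\le-2\ \text{ for any graph with two legs},\tag{13}
$$
where $\xi_n$ is given in the following table.

| $n$ | $\xi_n$ | $\beta(n,1),\dots,\beta(n,n)$ | interior | open end | closed end |
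|---|---|---|---|---|---|
| 5 | $-3$ | $0,0,1,3,6$ | $0$ | $0$ | $3$ |
| 4 | $-4$ | $0,1,2,5$ | $-2$ | $-2$ | $1$ |
| 3 | $-3$ | $1,2,4$ | $0$ | $-1$ | $1$ |
| 2 | $-2$ | $1,3$ | $0$ | $-1$ | $1$ |
| 1 | $-1$ | $2$ | | | |

The last three columns bound the cost of a star which obeys (13).

- An *interior* piece has $j$ lower and $n-j$ upper legs with $0<j<n$. It costs at most $\xi_n+\beta(n,j)+\beta(n,n-j)$.
- An *open end* is a first or last piece carrying one leg of $\Gamma$. It costs at most $\xi_n+\beta(n,n-1)$.
- A *closed end* is a first or last piece carrying no leg of $\Gamma$. It costs at most $\xi_n+\beta(n,n)$.

A bare interior vertex with $j=2$ or $3$ will be called *balanced*. Its cost is at most $-2$.

Suitable orderings come from the $st$-numbering theorem [13]. It says that a graph with no cut vertex can be ordered, with any two prescribed vertices first and last, so that every other vertex has an earlier and a later neighbor. We apply it to a block $B$ of $\Gamma$, that is, a maximal connected subgraph with no cut vertex, ignoring loops. Deleting the edges of $B$ splits $\Gamma$ into pieces, one for each vertex of $B$. If the legs of $\Gamma$ lie only on the first and last vertices of $B$, all the pieces are stars, and all but the two ends are interior. We call such an ordered partition a *chain*.

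The table alone is slightly too weak to prove (13), and we need two refinements. For the first, consider a chain in a reduced graph, with pieces obeying (13) and with $P_1$ bare. Let $P_k$ be the first later piece which is not a bare vertex with exactly one lower leg.

**(A)** *If $P_k$ is interior, or is a bare open end, then $c_k\le-1$. If it is a dressed closed end with at least two legs, then $c_k\le0$. If it is bare with exactly four lower legs, not all joined to the same vertex, then $m_k^-\le1$.*

Indeed, $T=P_1\cup\dots\cup P_{k-1}$ is a tree of bare vertices. A strand never turns back in a tree, so the four arcs from a leg of $T$ end on four different other legs. Let $P_k$ have $j$ lower legs. The faces defining $L_k^-$ alternate between arcs of $T$ and arcs of $P_k$. Hence $L_k^-$ has at most $\binom j2$ arcs, and it is a forest when $j\le2$.

For a dressed interior piece with $n=2$ or $3$, this gives $m_k^-=0$ where the table allowed at least 1. Interior pieces with $n=4$ and balanced vertices already cost at most $-2$. For a dressed closed end, $L_k^-$ has fewer than the $2n$ arcs of $\partial P_k$. All degrees in $\partial P_k$ are even, so each arc lies on a cycle, and omitting one lowers the cycle rank.

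There remains a bare vertex with $j=4$. Suppose first that the four legs of $T$ joined to it are not at one vertex. The smallest subtree containing them has a leaf $u$ which carries one or two of them. From each leg at $u$, only one arc enters the rest of this subtree. The number of arcs among the four legs is therefore at most $1+3$ in the first case and $1+2+1$ in the second. So $L_k^-$ is a subgraph of $K_4$ with at most four edges, and $m_k^-\le1$.

Suppose instead that the four legs are at one vertex. There is no melon, so either $L_k^-\ne K_4$, or two of its arcs lie on the same face. In the first case its cycle rank is at most 2. In the second, discarding that face leaves cycle rank at most 1. Thus $m_k^-\le2$ in all cases, whereas the table allowed 3. This proves (A).

**(B)** *Suppose that all pieces of a chain are bare and the last is a closed end. If the first has three or four upper legs, there is a balanced vertex. If it has five, the number of balanced vertices is not one.*

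This follows by summing the number of upper legs minus the number of lower legs over the chain. The total vanishes. The last vertex contributes $-5$, a balanced vertex $\pm1$, and any other interior vertex $\pm3$. Reducing modulo 3 gives (B).

We can now carry out the induction for (13). A graph with $V=1$ has zero, one or two loops. In the first two cases $D=0$ and $x=-3$, and in the third $x\le-1$ because the graph is reduced. For $V>1$ there are four cases. In the first three, $\Gamma$ is a star with its legs at $v$.

(1) Some component $Q$ of $\Gamma-v$ is attached to $v$ by $j=1$ or $2$ edges. The rest of $\Gamma$ is a star with $n+j$ legs. Applying (11) with $Q$ first, we get
$$x(\Gamma)\le\xi_j+\xi_{n+j}+2\beta(n+j,j).$$
For $j=1$ and $n=4,3,2,1$, the right side is $-4,-5,-2,-1$. For $j=2$ and $n=3,2,1$, it is $-5,-4,-1$. Each value is at most $\xi_n$. If this case does not apply, $v$ has no loop, and $\Gamma-v$ is connected and attached by three or four edges.

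(2) It is attached by three edges, so $n=2$. Take the block containing $v$, with $v$ first. The cost of $v$ is at most $-3+\beta(5,3)=-2$. If some piece is dressed, put it last, and (12) gives $x\le-2+1$. Otherwise (B) supplies a balanced vertex, and $x\le-2-2+3$. By parity, $x\le-2$.

(3) It is attached by four edges, so $n=1$. Again put $v$ first, at a cost of at most 0. If some piece is dressed, put it last. The table bounds the total by 1, and (A) lowers this to 0. If all pieces are bare, put a neighbor $t$ of $v$ last. An arc of $\Gamma$ runs from the leg through $t$, so one corner of $t$ lies on no face, and $t$ costs at most 2. By (B) there is a balanced vertex, and the total is again at most 0. By parity, $x\le-1$.

(4) $\Gamma$ has two legs, at different vertices $u$ and $v$. Add an auxiliary edge $uv$, and order the block containing it from $u$ to $v$. This gives a chain of $\Gamma$ with two open ends, in which no cost is positive. If an end is dressed, its cost is negative. If both ends are bare, (A) gives a negative cost. By parity, $x\le-2$.

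This establishes (13). To deduce (10), suppose that a closed reduced graph has $x\ge4$.

It has no bridge, for otherwise (11) and (13) would give $x\le-1-1+2\beta(1,1)=2$. Cutting any edge thus leaves a connected graph with two legs, which has $x\le-2$. By (8), no face can pass through an edge more than once.

Take any block. If one of its pieces is dressed, put that piece last. When the first piece is also dressed, $x\le1+1$. When the first is bare, (A) gives $x\le3+1-1$. Both are excluded, so all pieces are bare and the block is the whole graph.

Let $V>2$, and suppose that two vertices are joined by four edges. They and their complement would be two graphs with two legs each. Since no face passes through an edge twice, each boundary would consist of four parallel arcs, with cycle rank 3. This would give $x\le-2-2+6=2$, so there is no such pair.

Two balanced vertices would give $x\le3+3-4$. By (B) there are therefore none, and exactly $(V-2)/2$ interior vertices have four lower legs. By (A), the first of these has $m^-\le1$. Now (11) gives
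$$D\le6+3\cdot\frac{V-2}{2}-2=\frac{3V}2+1,$$
which means $x\le2$.

Finally let $V=2$, with five parallel edges. Label the half-edges at both vertices by these edges. Every face has length two or four, and there is one of length four because there is no melon. Say that it uses the corners $13,24$ at the first vertex and $12,34$ at the second. The corner $13$ at the second vertex must then lie on another face of length four. Discarding these two faces removes four edges from $L_2^-=K_5$, at most two at each node. The remaining six edges form a connected graph on five nodes, of cycle rank 2. Hence $D\le4$ and $x\le2$.

All cases contradict $x\ge4$. This proves (10), and with it the bound (6).

Each order of (1) contains finitely many graphs. At fixed $z$, every coefficient of $N^{-3}\log Z$ is therefore bounded as $N\to\infty$. The melonic spheres contribute an amount bounded away from zero, and all other complexes together contribute $O(1/N)$.

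For $G=SU(2)$ the correction is $O(N^{-2})$. After gauge fixing, a twisted graph has just two flat connections, the homomorphisms $\mathbb Z_2\to\{\pm1\}$. They are non-degenerate minima of $\sum_f{\rm dist}(H_f,1)^2$, because their infinitesimal deformations form the space ${\rm Hom}(\mathbb Z_2,\mathfrak{su}(2))=0$. The Gaussian bound on the heat kernel and Laplace's method, used as in [14], then give $Z_C=O(N^{F-3V/2-1})=O(N^{3V/2+1})$.

For a finite group we can sum both families. Let $y(z)=1+zy^5$ be the generating function of melonic two-point graphs. Closed melonic graphs rooted at a labelled vertex are counted by $zy^5=y-1$ [6]. There are $60V$ rootings compatible with the orientation, so the melonic contribution $N^3f(z)$ to (1) obeys $zf'=(y-1)/120$.

A twisted graph is a ring of $k\ge1$ one-particle irreducible melonic two-point graphs, each counted by $zy^4=1-1/y$. The ring is unique, since its edges are those through which a face passes twice. There are three choices of twist. There are $24k$ rootings at a directed ring edge with a positive ordering of its strands. The twisted graphs are thus counted by $\sum_k3(zy^4)^k/(24k)=\frac18\log y$.

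Combining these sums with (4) and (6), we obtain
$$
\log Z=N^3\left(\frac{\log y}{24}-\frac{y-1}{30}\right)+\frac{N\,\iota(G)}8\log y+O(N),\tag{14}
$$
where $\iota(G)$ is the number of solutions of $g^2=1$. The estimate holds at each order in $z$, uniformly over all finite groups. The leading term does not depend on the group, and has the melonic singularity $(z_c-z)^{3/2}$ at $z_c=4^4/5^5$. Whenever $\iota(G)\to\infty$, as for the symmetric groups, the second term is the exact first correction.

We now return to the real field of [1]. Its propagator contains the even permutations, so every edge carries an even $\sigma$ and non-orientable graphs occur. In particular there is a vertex $T_0$ with two loops glued by $\sigma=\rho=(12)(34)$. It has the four faces $\{12\}$, $\{34\}$, $\{13,24\}$, $\{14,23\}$, and it violates the bound in (9).

This one graph destroys the dominance of the sphere. Define $T_{p+1}$ by attaching $T_p$ and three copies of $T_0$ to the half-edges $1,\dots,4$ of a new vertex. Each attached graph pairs the four strands entering it, and even permutations realize every pairing. We can therefore make the corners $12,23,34,41$ close into a face, so that each step adds four vertices and thirteen faces. Joining $T_p$ to $T_0$ with matching pairings gives a closed graph with $V=4p+2$ and $F=13p+10$. By (5),
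$$
Z_C\ge c\,N^{3V/2+3+p}.
$$
Every triangulation of $S^4$ is orientable and obeys (6). The spheres are thus subleading at the orders $V=6,10,14,\dots$, however $\lambda$ is scaled. Singular complexes with an excess of vertices were also found in [11].

A single counterterm repairs the real model. Add a term linear in $\phi$, fixed order by order so that $\langle\phi\rangle=0$. The free energy then becomes the sum over graphs without bridges. Removing melons from such a graph leads either to some $\Theta_\sigma$ with $\sigma$ even, or to a graph with no melon and no bridge. The latter has no vertex with two loops, so it is reduced and (10) applies. Hence (6) also holds in the real model with its one-point function subtracted.

The same estimate controls two related models. Let $b_1$ be the rank of the abelianization of $\pi$. The boundaries of free faces are linearly independent cycles, so $F-D\le3V/2+1-b_1$. Twisted graphs have $b_1=0$ and $F=3V+2$. Consequently
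$$
F+b_1\le3V+2\quad\text{for every non-melonic oriented complex.}\tag{15}
$$

In the Hermitian tensor model of rank four [12,15], whose indices take $N$ values, the weight of a complex is $N^F$. With the coupling scaled as $N^{-3}$, (15) shows that the free energy is of order $N^4$. It is dominated by melonic spheres, with relative corrections $O(N^{-2})$. No traces have to be removed.

In the $q$-deformed model proposed in [1], at level $k$, one has $N=(k+2)/\big(2\sin^2\frac{\pi}{k+2}\big)$. The evaluation by Roberts and by Crane, Kauffman and Yetter [16] gives the weight of a closed oriented manifold with Euler number $\chi$ as $|Z_C^{(q)}|=N^{N_1-N_0+\chi/2}$. We take this as the weight of every triangulation of the manifold. Substituting $N_1-N_0=F-3V/2-\chi$ and $\chi=2-2b_1+b_2$, and using (15), we find
$$
N^{-3V/2}\,|Z_C^{(q)}|\le N^{1-b_2/2}
$$
for every non-melonic triangulation, while melonic ones give $N^3$. The sum over manifolds is again dominated by $S^4$ as $k\to\infty$.

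We have shown that orientability is enough to make the four-sphere dominate Ooguri's sum over topologies. The statements hold order by order in the coupling, and we make no claim about convergence of the full series. The proof uses the positivity in (3), so it does not cover a sharp cutoff on the spins. Extending it to that cutoff, and classifying the complexes which contribute at order $N$ in (14), remain open problems.

**References**

[1] H. Ooguri, Mod. Phys. Lett. **A7** (1992) 2799.

[2] D.V. Boulatov, Mod. Phys. Lett. **A7** (1992) 1629.

[3] R. Gurau, Class. Quant. Grav. **27** (2010) 235023.

[4] R. Gurau, Commun. Math. Phys. **304** (2011) 69; Ann. Henri Poincaré **12** (2011) 829; **13** (2012) 399.

[5] R. Gurau and V. Rivasseau, Europhys. Lett. **95** (2011) 50004.

[6] V. Bonzom, R. Gurau, A. Riello and V. Rivasseau, Nucl. Phys. **B853** (2011) 174.

[7] S. Carrozza and D. Oriti, arXiv:1203.5082; A. Baratin, S. Carrozza, D. Oriti, J.P. Ryan and M. Smerlak, arXiv:1307.5026.

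[8] D. Benedetti, S. Carrozza, R. Gurau and M. Kolanowski, arXiv:1712.00249; S. Carrozza and S. Harribey, arXiv:2104.03665.

[9] L. Freidel, R. Gurau and D. Oriti, Phys. Rev. **D80** (2009) 044007; R. Forman, Adv. Math. **134** (1998) 90.

[10] J. Magnen, K. Noui, V. Rivasseau and M. Smerlak, arXiv:0906.5477.

[11] J. Spreer and L. Tobin, arXiv:2401.11152.

[12] R. De Pietri and C. Petronio, arXiv:gr-qc/0004045.

[13] A. Lempel, S. Even and I. Cederbaum, in *Theory of Graphs*, ed. P. Rosenstiehl (Gordon and Breach, 1967) 215.

[14] V. Bonzom and M. Smerlak, Commun. Math. Phys. **312** (2012) 399.

[15] J. Ambjørn, B. Durhuus and T. Jonsson, Mod. Phys. Lett. **A6** (1991) 1133; N. Sasakura, Mod. Phys. Lett. **A6** (1991) 2613.

[16] J. Roberts, Topology **34** (1995) 771; L. Crane, L.H. Kauffman and D. Yetter, arXiv:hep-th/9309063.
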